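\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathsf T}
\newcommand{\LL}{\mathrm L}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\gs}{g_\star}
\newcommand{\fs}{f_\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \emph{#1}.}

\title[Optimal asymptotics for a nonlinear kinetic equation]{Optimal intermediate asymptotics for\\ a nonlinear kinetic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behaviour of a kinetic equation with porous medium or fast diffusion in velocity, in the whole range of exponents for which Brigati, Carlier and Dolbeault found a self-similar fundamental solution. We prove that it attracts every nonnegative solution with the same mass, in $\LL^1$ and in $\LL^\infty$. We obtain the optimal rate in $\LL^1$ for data with finite second moment, and the optimal rate in relative error in the fast diffusion case. In self-similar variables, the relative entropy decays at an explicit exponential rate, with a constant that does not depend on the solution. The proofs rely on optimal transport of the spatial density, sharp interpolation inequalities in velocity, and a representation of the linearized flow by random affine maps.
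\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:Intro}

For the porous medium and fast diffusion equations, in suitable ranges of exponents, the Barenblatt-Pattle solutions attract all solutions of finite mass~\cite{FK,Vaz}. Entropy methods give sharp rates~\cite{DPD,Otto,CJMTU}, and convergence holds in relative error for fast diffusion~\cite{CV,KM,BBDGV}. G.~Brigati, G.~Carlier and J.~Dolbeault recently found in~\cite{BCD} a kinetic analogue of these solutions. They proved that it attracts, without a rate, the solutions which are trapped between two self-similar profiles. Our purpose is to remove this restriction and to find the rates.

\medskip The equation under study is
\begin{equation}\label{Eqn:f}
\partial_tf+v\cdot\nabla_xf=\Delta_vf^m\,,\quad t>0\,,\quad z=(x,v)\in\R^d\times\R^d\,,
\end{equation}
and we assume throughout that $d\ge1$ and
\begin{equation}\label{Range}
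m\in(m_1,1)\cup(1,m_2)\,,\quad m_1:=1-\tfrac1d\,,\quad m_2:=1+\tfrac1d\,.
\end{equation}
With $\theta:=d\,(m-1)\in(-1,1)$, let
\[
A:=\frac{1-\theta}{3+\theta}\,,\quad a:=\frac A{1-A}\,,\quad b:=1+A\,,\quad\alpha:=\frac{2\,d}{1+\theta}\,,\quad V(z):=\frac b2\big(|v|^2+A\,|x|^2\big)\,.
\]
The self-similar solutions of~\cite{BCD} are given, for $(1-m)\,\gamma>0$ and with $s=(1-A)\,t$, by
\begin{equation}\label{fgamma}
f_\gamma(t,x,v)=\Big(\tfrac{1-m}m\Big(\gamma\,s^{2a-1}+\tfrac1s\,V\big(\tfrac xs,v-\tfrac xs\big)\Big)\Big)_+^{\frac1{m-1}}.
\end{equation}
They satisfy $f_\gamma(t,x,v)=t^{-\alpha}f_\gamma(1,t^{-1-a}x,t^{-a}v)$. The \emph{fundamental solution} $\fs$ is the one of unit mass, with parameter $\gamma_\star$. We write $\jz^2=1+|z|^2$ and $\|\cdot\|_p$ for the norm of $\LL^p(\R^{2d})$. For each nonnegative $f_0\in\LL^1$, Equation~\eqref{Eqn:f} has a unique solution in the sense of Section~\ref{Sec:Existence}.

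\begin{theorem}\label{Thm:Main}
Assume~\eqref{Range} and let $f$ solve~\eqref{Eqn:f} with $f_0\ge0$, $\|f_0\|_1=1$.
\begin{enumerate}
\item[(i)] For every $p\in[1,\infty]$, we have $\lim_{t\to+\infty}t^{\alpha(1-1/p)}\,\|f(t)-\fs(t)\|_p=0$.
\item[(ii)] If $\int\jz^2\big(f_0-K\fs(1)\big)_+\,dz\le M$ for some $K$, $M\ge0$, in particular if $f_0$ has a finite second moment, then
\[
\|f(t)-\fs(t)\|_1\le C(d,m,K,M)\;t^{-\min\{1,a\}}\quad\forall\,t\ge1\,.
\]
\item[(iii)] If $m<1$ and $f_0\le K\fs(1)$ for some $K$, then
\[
\|f(t)/\fs(t)-1\|_\infty\le C(d,m,K)\;t^{-\min\{1,a\}}\quad\forall\,t\ge1\,.
\]
\end{enumerate}
For every $m$, the exponent in {\rm(ii)} and {\rm(iii)} is optimal, and there is no rate in {\rm(i)} for $p=1$.
\end{theorem}

As in~\cite{BCD}, we work in \emph{self-similar variables}. With $R(t)=(1+(1-A)\,t)^{1/(1-A)}$ and
\begin{equation}\label{SSCoV}
f(t,x,v)=R^{-d\,b}\,g\Big(\log R,\frac xR,\frac v{R^A}-\frac xR\Big)\,,
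\end{equation}
the function $g$ has initial datum $g_0(x,v)=f_0(x,v+x)$ and solves
\begin{equation}\label{Eqn:g}
\partial_tg+\T g=\nabla_v\cdot J\,,\quad\T:=v\cdot\nabla_x-A\,x\cdot\nabla_v\,,\quad J:=\nabla_vg^m+b\,v\,g\,.
\end{equation}
We write $g(t)=S_tg_0$. The solutions $f_\gamma(t+\frac1{1-A})$ become the stationary solutions $g_\gamma=\big(\frac{1-m}m(\gamma+V)\big){}_+^{1/(m-1)}$. The \emph{relative entropy} with respect to $\gs:=g_{\gamma_\star}$ is
\[
\E[g]:=\int_{\R^{2d}}\Psi(g,z)\,dz\,,\quad\Psi(g,z):=\frac{g^m-\gs^m}{m-1}+(\gamma_\star+V)\,(g-\gs)\ge0\,.
\]
Finally, let
\[
\lambda:=\min\{A,1-A\}\,,\quad\widetilde m_1:=\tfrac d{d+1}\,,\quad m_\sharp:=1-\tfrac1{3\,d}\,,
\]
so that $m_1<\widetilde m_1<m_\sharp<1$. The profile $\gs$ has a finite second moment if and only if $m>\widetilde m_1$, and $A\le1/2$ if and only if $m\ge m_\sharp$.

\begin{theorem}\label{Thm:Entropy}
Assume~\eqref{Range}. There is a constant $C=C(d,m)$ such that every nonnegative solution of~\eqref{Eqn:g} with unit mass satisfies
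\begin{equation}\label{Decay}
\E[g(t)]\le C\,e^{-2\lambda t}\,\E[g_0]\quad\forall\,t\ge0\,.
\end{equation}
If $m\ge m_\sharp$, one can take $C=44$. If $m>\widetilde m_1$, the exponent $2\lambda$ is optimal.
\end{theorem}

The main theorem of~\cite{BCD} is the case $p=1$ of Theorem~\ref{Thm:Main}~(i) under the assumption $g_{\gamma_1}\le g_0\le g_{\gamma_2}$. For such data, it is asked in~\cite[Section~4.4]{BCD} whether the entropy decays exponentially, and whether the exponent is $\lambda$. Theorem~\ref{Thm:Entropy} shows that it decays with exponent $2\lambda$, for all data of finite entropy. We also prove, for all $m\in(m_1,1)$, the spectral gap suggested there by numerical computations (Proposition~\ref{Prop:Linear}). For $m\le\widetilde m_1$, the rates of Theorem~\ref{Thm:Main} are optimal, but we do not determine the best exponent in~\eqref{Decay}.

Section~\ref{Sec:Existence} contains the parabolic estimates. The case $m\ge m_\sharp$ of~\eqref{Decay} is proved in Section~\ref{Sec:Entropy}, and the remaining estimates in Section~\ref{Sec:Fast}. Optimality and the uniqueness of the fundamental solution are established in Section~\ref{Sec:Further}.

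\medskip Let us review related work. Well-posedness is studied in~\cite{HWZ} for $m<1$ and data in $\LL^1\cap\LL^2$, and solutions of the equation with friction are constructed in~\cite{BDM,BCDQ}. To our knowledge, the only earlier rate for these equations is due to J.A.~Carrillo, D.~Koo and S.~Song~\cite{CKS}. It concerns the equation with friction on the torus, with $m\ge1$, and is conditional on macroscopic bounds. These include a positive lower bound on the spatial density, which cannot hold in our setting.

The idea of correcting an energy by the time derivative of a squared Wasserstein distance is due to J.A.~Carrillo, Y.-P.~Choi and O.~Tse~\cite{CCT} for damped Euler equations, and to J.~Lu~\cite{Lu} for the linear kinetic Fokker-Planck equation; see also~\cite{LiLu}. Lemma~\ref{Lem:Acceleration} is a version of their second variation inequality. What makes the method sharp here is Lemma~\ref{Lem:Velocity}. Our local estimates follow the kinetic De~Giorgi-Moser theory~\cite{PP,GIMV,GM}. For $m<1$, trapping the solution between Barenblatt profiles and then linearizing is the strategy used in the homogeneous case in~\cite{Vaz,BV,BBDGV}.

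\medskip Unless otherwise stated, the positive constants $c$, $C$ depend only on $d$ and $m$, and $X\approx Y$ means $c\,Y\le X\le C\,Y$. Integrals without a differential are taken on $\R^{2d}$, and $B_\ell$ is the centred ball of radius $\ell$.

\section{Existence, comparison and smoothing}\label{Sec:Existence}

\subsection{Solutions and contraction}

A \emph{solution} of~\eqref{Eqn:f} is a nonnegative distributional solution $f\in\mathcal C([0,\infty);\LL^1)$ which is bounded on $\{t\ge t_0\}$ for each $t_0>0$, and such that $\nabla_vf^{m/2}\in\LL^2_{\rm loc}((0,\infty)\times\R^{2d})$. Since $m<2$, both $\nabla_vf$ and $\nabla_vf^m$ are then in $\LL^2_{\rm loc}$. Solutions of~\eqref{Eqn:g} are defined through~\eqref{SSCoV}.

Let $Y:=\partial_t+v\cdot\nabla_x$. If $h$ is bounded, $Yh=\nabla_v\cdot H$ and $\nabla_vh$, $H\in\LL^2_{\rm loc}$, then
\begin{equation}\label{Chain}
Y\beta(h)=\nabla_v\cdot\big(\beta'(h)\,H\big)-\beta''(h)\,\nabla_vh\cdot H\quad\forall\,\beta\in\mathcal C^2(\R)\,.
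\end{equation}
To see this, mollify at scale $\eps$ in $(t,x)$ and $\eps^2$ in $v$, so that the commutator with $Y$ is $O(\eps)$. For $k>0$, let $\beta(s)=s\log(s/k)-s+k$ if $\pm(s-k)>0$ and $\beta(s)=0$ otherwise. With $\mathcal A=\{\pm(f-k)>0\}$, approximation of $\beta$ gives
\[
Y\beta(f)=\Delta_v\Big(m\int_k^fs^{m-1}\beta'(s)\,ds\Big)-\frac4m\,\mathbf 1_{\mathcal A}\,|\nabla_vf^{m/2}|^2\,.
\]
Hence, for any test function $\chi\ge0$,
\begin{equation}\label{Energy}
\int_{\mathcal A}\chi\,|\nabla_vf^{m/2}|^2\,dt\,dz\le C\int_{\mathcal A}\big(|Y\chi|+|\Delta_v\chi|\big)\,dt\,dz\,,
\end{equation}
where $C$ also depends on upper bounds for $f$, $k$ and $1/k$. Adding the estimates for the two signs bounds $\nabla_vf^{m/2}$ in $\LL^2_{\rm loc}$.

\begin{lemma}\label{Lem:Kato}
Solutions conserve mass. If $f_1$, $f_2$ are solutions and $h=(f_1-f_2)_+$, then
\begin{equation}\label{Kato}
Yh\le\Delta_v\big(f_1^m-f_2^m\big)_+
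\end{equation}
and $\|h(t)\|_1$ is nonincreasing. Assume moreover that $\int\jz^2h(0)<\infty$ and $(f_1^m-f_2^m)_+\le\Lambda\,h$, with $\Lambda/\jz^2$ bounded. Then, for any nonnegative quadratic polynomial $\omega(z)$,
\begin{equation}\label{Weighted}
\frac d{dt}\int h\,\omega\le\int h\,\big(v\cdot\nabla_x\omega+\Lambda\,\Delta_v\omega\big)\,.
\end{equation}
The same holds for~\eqref{Eqn:g}, with $\T\omega-b\,v\cdot\nabla_v\omega$ in place of $v\cdot\nabla_x\omega$.
\end{lemma}

\begin{proof}
We complete a square, in the spirit of~\cite{CP}. With $\xi_i=\nabla_vf_i^{m/2}$,
\begin{multline*}
\tfrac m4\,\nabla_v(f_1-f_2)\cdot\nabla_v(f_1^m-f_2^m)\\
=f_1|\xi_1|^2+f_2|\xi_2|^2-\big(f_1^{1-\frac m2}f_2^{\frac m2}+f_1^{\frac m2}f_2^{1-\frac m2}\big)\,\xi_1\cdot\xi_2\ge-\,2\,|f_1-f_2|\,|\xi_1|\,|\xi_2|\,,
\end{multline*}
because both products of powers lie between $f_1$ and $f_2$. Apply~\eqref{Chain} to $f_1-f_2$, with $\beta$ approximating the positive part and $0\le\beta''\le\frac2\eps\mathbf 1_{(0,\eps)}$. The last term is at most $C\,\mathbf 1_{\{0<h<\eps\}}|\xi_1|\,|\xi_2|$, which tends to $0$ in $\LL^1_{\rm loc}$. This proves~\eqref{Kato}.

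Now test~\eqref{Kato} or~\eqref{Eqn:f} with a cut-off $\chi(z/\ell)$. The transport term is bounded by $C\int_{|z|\ge\ell}f_1$. The diffusion term is $O(\ell^{-2})$ if $m>1$, and $O(\ell^{-2-2\theta})$ by H\"older's inequality if $m<1$. Letting $\ell\to\infty$ gives contraction and mass conservation. Finally, the weights $\jz^2\langle z/\ell\rangle^{-4}$ and Gr\"onwall's lemma show that $\int\jz^2h$ is locally bounded in time. We can then test with $\omega\,\chi(z/\ell)$ and let $\ell\to\infty$.
\end{proof}

\subsection{A De Giorgi lemma and the smoothing effect}

\begin{lemma}\label{Lem:DG}
Let $\mathcal O'\Subset\mathcal O\Subset(0,\infty)\times\R^{2d}$ be open sets and $L$, $k$, $\delta>0$. There is $\eps>0$ such that, for either sign, any solution with $f\le L$ in $\mathcal O$ and $|\{\pm(f-k)>0\}\cap\mathcal O|\le\eps$ satisfies $\pm(f-k)\le\delta$ in $\mathcal O'$.
\end{lemma}

\begin{proof}
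We may assume $\delta\le k/2$. Constants here depend on all the data of the statement. Take nested open sets $\mathcal O'\subset\mathcal O_j\subset\mathcal O$ with gaps of order $2^{-j}$. Let $k_j=k\pm\delta\,(1-2^{-j})$ and $\mathcal A_j=\{\pm(f-k_j)>0\}\cap\mathcal O_j$. Let $y=\chi_j\,(\pm(f-k_j))_+$, where the cut-off $\chi_j$ equals $1$ on $\mathcal O_{j+1}$ and vanishes beyond the middle of the gap to $\partial\mathcal O_j$. Inequality~\eqref{Kato} is local, so it applies to $f$ and the constant $k_j$. Together with~\eqref{Energy}, it gives
\[
(Y-\Delta_v)\,y\le H_0+\nabla_v\cdot H_1\,,\quad\|H_0\|_{\LL^2}+\|H_1\|_{\LL^2}\le C^{j+1}|\mathcal A_j|^{1/2}\,.
\]
For compactly supported functions, such an inequality with $y\ge0$ implies $\|y\|_{\LL^p}\le C\,(\|H_0\|_{\LL^2}+\|H_1\|_{\LL^2})$ for $2<p<2+1/d$, by convolution with Kolmogorov's kernel: see~\cite{PP} and~\cite[Section~2]{GM}. Since $y\ge\delta\,2^{-j-1}$ on $\mathcal A_{j+1}$, we get $|\mathcal A_{j+1}|\le C^{j+1}|\mathcal A_j|^{p/2}$. Hence $|\mathcal A_j|\to0$ if $\eps$ is small.
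\end{proof}

\begin{proposition}\label{Prop:Existence}
For every nonnegative $f_0\in\LL^1$, there is a unique solution with $f(0)=f_0$. If $\|f_0\|_1\le1$, then $\|f(t)\|_\infty\le C\,t^{-\alpha}$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{Lem:Kato}. Let $f_0$ first be bounded with compact support. The scheme of~\cite[Section~2.2]{BCD} solves alternately $\partial_tf=2\Delta_vf^m$ and $\partial_tf+2\,v\cdot\nabla_xf=0$ on intervals of length $1/(2n)$. It is shown there that a subsequence of the approximations $f_n\le\|f_0\|_\infty$ converges in $\LL^1$, locally in time, to a distributional solution $f\in\mathcal C([0,\infty);\LL^1)$. Let $I_n$ be the union of the diffusion intervals. The local balance of $f_n\log f_n$ bounds $\mathbf 1_{I_n}\nabla_vf_n^{m/2}$ in $\LL^2_{\rm loc}$, as in~\eqref{Energy}. Since $2\,\mathbf 1_{I_n}f_n^{m/2}\rightharpoonup f^{m/2}$, the limit is a solution in our sense.

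By Lemma~\ref{Lem:DG} and Galilean invariance, there is $\eps_0>0$ such that $f\le1$ and $\|f_0\|_1\le\eps_0$ imply $f(1)\le1/2$. The scaling $f\mapsto L^{-1}f(\tau t,\tau\ell x,\ell v)$, with $\ell^2=\tau L^{m-1}$, preserves~\eqref{Eqn:f} and multiplies the mass by $L^{-1-\theta}\tau^{-2d}$. So if the mass is at most $1$ and $f\le L$ for $t\ge t_0$, then $f\le L/2$ for $t\ge t_0+C\,L^{-1/\alpha}$. Summing over dyadic values of $L$ gives $\|f(t)\|_\infty\le C\,t^{-\alpha}$. Other masses follow by scaling. General data are reached by approximation, using contraction, this bound and~\eqref{Energy}.
\end{proof}

\subsection{Barriers and pointwise estimates}\label{Sec:Barriers}

If $m>1$, any bounded function with compact support lies below some $g_\gamma$. If $m<1$, we need time translates of~\eqref{fgamma}. In self-similar variables these are the solutions $G=G_{\gamma,r_0}$, with $\gamma$, $r_0>0$, given by
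\begin{equation}\label{Barrier}
\tfrac m{1-m}\,G^{m-1}=\gamma\,r^{2a-1}+V_r\,,\quad V_r:=\tfrac1r\,V\big(\tfrac xr,v+x-\tfrac xr\big)\,,\quad r=1+(r_0-1)\,e^{-(1-A)t}.
\end{equation}
We have $\partial_rV_r=-\frac b{2r^2}\,q\big(\frac xr,v+x-\frac xr\big)$, where
\[
q(x,v):=|v-x|^2+(3A-1)\,|x|^2
\]
is positive definite because $A>1/3$. Hence $V_r\le r^{-c}\,V$ for $r\ge1$ and $V_r\ge r^{-c}\,V$ for $r\le1$. Choosing $r_0$ and then $\gamma$, we can put $G(0)$ above or below any positive multiple of $\gs$. Moreover $G/\gs$ is bounded above and below, and tends to $1$ as $\min\{t,|z|\}\to\infty$.

\begin{lemma}\label{Lem:Pointwise}
For any $\delta>0$ there is $\eps>0$ such that $\|g_0\|_1=1$ and $\|g_0-\gs\|_1\le\eps$ imply $\|g(t)-\gs\|_\infty\le\delta$ for $t\ge1$. If $m<1$ and $\eps$ is small enough, then also $g(t)\ge c_0\,\gs$ for $t\ge2$, with $c_0=c_0(d,m)>0$.
\end{lemma}

\begin{proof}
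The assumption is preserved by the flow, so it suffices to prove the first claim at $t=1$ and the second at one fixed time not larger than $2$. In the original variables, $f$ is bounded for positive times by Proposition~\ref{Prop:Existence}. It stays within $\eps$ in $\LL^1$ of $\bar f(t)=\fs(t+\frac1{1-A})$, which is continuous and vanishes at infinity. At the relevant time, cover a large ball by finitely many cylinders on which $\bar f$ has small oscillation. Cover its complement by Galilean translates of one cylinder, on which $\bar f$ is small. Markov's inequality and Lemma~\ref{Lem:DG} give the first claim.

Let $m<1$. Restarting~\eqref{Eqn:g} at time $1$, we may assume that $f\ge c$ on $[0,1]\times B_2$. By~\eqref{fgamma}, $\fs\le C\,(t/|z|^2)^{1/(1-m)}$ for $t\le1$. So there is $\tau=\tau(d,m)\in(0,1]$ such that $\fs\le f$ on $(0,\tau]\times(B_2\setminus B_1)$. Let $\chi\ge0$ be smooth, equal to $0$ on $B_1$ and to $1$ outside $B_2$. By~\eqref{Kato}, $\int\chi\,(\fs-f)_+$ is nonincreasing on $(0,\tau]$, and it tends to $0$ as $t\to0$. Thus $f(\tau)\ge\fs(\tau)$ outside $B_2$, and the second claim follows.
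\end{proof}

\section{Entropy and optimal transport in self-similar variables}\label{Sec:Entropy}

From now on, solutions have unit mass unless otherwise stated. We write $\E(t)=\E[g(t)]$.

\subsection{Relative entropy and convergence without rates}

Since $m<2$, we have $\Psi\ge\frac m2\,\gs^{m-2}(g-\gs)^2$ where $g<\gs$. The Cauchy-Schwarz inequality gives the Csisz\'ar-Kullback inequality
\begin{equation}\label{CK}
\|g-\gs\|_1^2=4\,\|(\gs-g)_+\|_1^2\le C\,\E[g]\,.
\end{equation}
If $m<1$, we use the \emph{relative error} $w:=g/\gs-1$ and notice that
\begin{equation}\label{Equiv}
\Psi(g,z)\approx\min\{w^2,|w|\}\,\gs^m\,,\quad\gs^m\approx\jz^2\gs\,.
\end{equation}
The relative error of $g_\gamma$ is $O(\jz^{-2})$, so $\E[g_\gamma]$ is finite.

We call $g_0$ \emph{admissible} if $m>1$ and $g_0$ is bounded with compact support, or if $m<1$, $\E[g_0]<\infty$ and $g_0/\gs$ lies between two positive constants. By Section~\ref{Sec:Barriers}, pointwise bounds of the same type hold for $g(t)$, uniformly in $t\ge0$.

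\begin{lemma}\label{Lem:EEP}
Any $g_0$ is the $\LL^1$ limit of admissible data $g_0^j$ with $\limsup_j\E[g_0^j]\le\E[g_0]$. For admissible data, $\E$ is absolutely continuous and $\E'=-\int|J|^2/g$. For all data, $\E$ is nonincreasing.
\end{lemma}

\begin{proof}
Take $\min\{\max\{g_0,\gs/j\},\gs+j\}$ in $B_j$ and $\gs$ outside. This function lies between $g_0$ and $\gs$, so its entropy is at most $\E[g_0]$. We restore the mass by a convex combination with a profile $g_\gamma$ of mass $1/2$ or $2$, whose coefficient tends to $0$. The convexity of $\E$ gives the first claim.

For admissible data, the chain rule gives
\[
(\partial_t+\T)\,\Psi=\nabla_v\cdot(J\,\partial_g\Psi)-|J|^2/g\,.
\]
If $m>1$, the support is compact and we integrate. If $m<1$, we test with $\chi=(1+V/\ell^2)^{-d-2}$, $\ell\ge1$, for which $\T\chi=0$. Since $g\,(\partial_g\Psi)^2\le C\jz^2\Psi$ with $C$ depending on $g_0$, the flux term is bounded by
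\[
C\,\Big(\int\chi\,\frac{|J|^2}g\Big)^{1/2}\Big(\int\chi\,\Psi\,\min\big\{1,\jz^4/\ell^4\big\}\Big)^{1/2}.
\]
Gr\"onwall's lemma bounds the entropy and its production uniformly in $\ell$, and the flux term vanishes as $\ell\to\infty$ by dominated convergence. The last claim follows by approximation, contraction and Fatou's lemma.
\end{proof}

\begin{proposition}\label{Prop:Qualitative}
If $m<1$, then $\|g(t)-\gs\|_1\to0$ for every $g_0$. For each $K$, the convergence is uniform with respect to $g_0\le K\gs$.
\end{proposition}

\begin{proof}
A family of solutions bounded by a fixed multiple of $\gs$ is relatively compact in $\LL^1((0,1)\times\R^{2d})$. This follows from~\eqref{Energy} and from~\cite{Bouchut}: local bounds on $g$ in $\LL^2_{t,x}\mathrm H^1_v$ and on $Yg$ in $\LL^2_{t,x}\mathrm H^{-1}_v$ give a local bound in $\mathrm H^s_{t,x,v}$ for some $s>0$.

By contraction, it is enough to prove convergence for admissible data, where we argue as in~\cite{BCD}. Let $g_\infty$ be a limit of $g(t_n+\cdot)$, $t_n\to\infty$. It is locally bounded below, and by Lemma~\ref{Lem:EEP} it satisfies $J=0$ and $(\partial_t+\T)\,g_\infty=0$. The first equation says that $\Gamma=\frac m{1-m}g_\infty^{m-1}-V$ does not depend on $v$. The second gives $\partial_t\Gamma+v\cdot\nabla_x\Gamma=0$ for all $v$. So $\Gamma$ is constant, and $g_\infty=\gs$ because the masses agree. We conclude since $\|g(t)-\gs\|_1$ is nonincreasing.

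If $g_0^j\le K\gs$, a subsequence of $S_sg_0^j$ converges in $\LL^1$ for some $s\in(0,1)$. Uniformity then follows from contraction.
\end{proof}

\subsection{An inequality in the velocity variable}

In the rest of Section~\ref{Sec:Entropy} we assume $m\ge m_\sharp$, that is, $\theta\ge-1/3$. Let $\kappa:=2\theta/(2+\theta)\ge-2/5$. The \emph{local equilibrium} $\varphi_\rho(v)=\big(\mu+\frac{1-m}{2m}\,b\,|v|^2\big){}_+^{1/(m-1)}$ of mass $\rho$ has pressure
\[
P(\rho):=\frac1d\int_{\R^d}|v|^2\varphi_\rho\,dv=\frac1b\int_{\R^d}\varphi_\rho^m\,dv=P(1)\,\rho^{1+\kappa/d}\,.
\]
Let $\varphi(v)\ge0$ have mass $\rho>0$, mean velocity $\mathsf u$ and stress tensor $\Theta=\int(v-\mathsf u)\otimes(v-\mathsf u)\,\varphi\,dv$. We set $P=P(\rho)$ and
\[
\mathsf e:=\frac{\mathrm{tr}\,\Theta}d\,,\quad\mathsf D:=(\det\Theta)^{1/d}\,,\quad\mathsf n:=\frac1b\int_{\R^d}\varphi^m\,dv\,,\quad\mathsf i:=\frac1{d\,b^2}\int_{\R^d}\frac{|\nabla\varphi^m|^2}\varphi\,dv\,,
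\]
and assume that these are finite. Recall that $\varphi_\rho$ minimizes $H[\varphi]=\int\big(\frac{\varphi^m}{m-1}+\frac b2|v|^2\varphi\big)dv$ at fixed mass, and that
\[
2\,b\,\big(H[\varphi]-H[\varphi_\rho]\big)\le\int_{\R^d}\frac{|\nabla\varphi^m+b\,v\,\varphi|^2}\varphi\,dv
\]
if $m\ge1-1/d$ and $m>d/(d+2)$: see~\cite{DPD,Otto,CJMTU}. For $\varphi(\cdot+\mathsf u)$, these two facts read
\begin{equation}\label{GN}
0\le\mathsf e+\tfrac2\theta\,\mathsf n-\tfrac2\kappa\,P\le\mathsf e-2\,\mathsf n+\mathsf i\,.
\end{equation}

\begin{lemma}\label{Lem:Velocity}
If $m\ge m_\sharp$, then for any $\mathsf s>0$,
\[
2A\,\Big(\frac32\,\mathsf e+\frac{\mathsf n}\theta-\mathsf s\,\mathsf D-\frac P\kappa\,\mathsf s^{-\kappa}\Big)\le b\,(\mathsf e-2\,\mathsf n+\mathsf i)\,.
\]
\end{lemma}

\begin{proof}
Define $\tau>0$ by $\mathsf n=P\,\tau^{-\theta/2}$. We claim that
\begin{equation}\label{ScaleInv}
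\mathsf e\ge\mathsf D\ge P\,\tau\,,\quad\mathsf i\ge P\,\tau^{-1-\theta}\,.
\end{equation}
These inequalities are invariant under mass preserving dilations, so we may assume $\tau=1$. Since $\frac1\kappa=\frac12+\frac1\theta$,~\eqref{GN} then gives $\mathsf e\ge P$ and $\mathsf i\ge P$. A linear change of variables of determinant $1$ makes $\Theta$ scalar without changing $\rho$, $\mathsf n$ or $\mathsf D$. Hence $\mathsf D\ge P$ as well.

The difference between the two sides in the lemma is
\[
(1-2A)\,\mathsf e-2\,\big(b+\tfrac A\theta\big)\,\mathsf n+b\,\mathsf i+2A\,\big(\mathsf s\,\mathsf D+\tfrac P\kappa\,\mathsf s^{-\kappa}\big)\,.
\]
As $1-2A\ge0$, we can insert~\eqref{ScaleInv}. As $\kappa>-1$, the minimum of $\mathsf s\,\tau+\mathsf s^{-\kappa}/\kappa$ over $\mathsf s>0$ is $(1+\frac1\kappa)\,\tau^{\kappa/(1+\kappa)}$. The difference is therefore at least $P\,\psi(\tau)/(3+\theta)$, where
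\[
\psi(\tau)=(1+3\theta)\,\tau-\frac{2\,(1+3\theta)}\theta\,\tau^{-\frac\theta2}+4\,\tau^{-1-\theta}+\frac{(1-\theta)(2+3\theta)}\theta\,\tau^{\frac{2\theta}{2+3\theta}}\,.
\]
One checks that $\psi(1)=\psi'(1)=0$. Exactly one of the four coefficients is negative: the second if $\theta>0$, the fourth if $\theta<0$. Dividing $\psi$ by the corresponding power of $\tau$ gives a convex function of $\log\tau$, which vanishes with its derivative at $0$. Thus $\psi\ge0$.
\end{proof}

\subsection{Transport of the spatial density}

Let $g_0$ be admissible. We apply the above notation to $\varphi=g(t,x,\cdot)$, and take integrals in $x$ over $\{\rho>0\}$. Let $\rho_\star$ be the spatial density of $\gs$, so that $\gs(x,\cdot)=\varphi_{\rho_\star(x)}$. Let $W(t)$ be the quadratic Wasserstein distance from $\rho(t)$ to $\rho_\star$, and $\Phi$ the Brenier map pushing $\rho(t)$ to $\rho_\star$. We set
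\[
\mathsf s:=\Big(\frac\rho{\rho_\star\circ\Phi}\Big)^{1/d},\quad\mathcal K:=\int\rho\,|\mathsf u|^2\,dx\,,\quad\mathcal V:=\frac A2\int_{\R^d}|x|^2\,(\rho-\rho_\star)\,dx\,.
\]
We use the following standard facts~\cite{Villani,AGS}. The derivative $D\Phi$ is a nonnegative symmetric matrix valued measure, whose absolutely continuous part has determinant $\mathsf s^d$ $\rho$-a.e. Optimal plans are stable under convergence of the marginals. The continuity equation implies that $W$ is absolutely continuous with $|W'|^2\le\mathcal K$.

\begin{lemma}\label{Lem:Acceleration}
In the sense of distributions on $(0,\infty)$,
\[
\tfrac12\,(W^2)''+\tfrac b2\,(W^2)'+\tfrac A2\,W^2\le\mathcal K-\mathcal V+d\int(\mathsf e-\mathsf s\,\mathsf D)\,dx\,.
\]
\end{lemma}

\begin{proof}
With $j=\rho\,\mathsf u$ and $\Sigma=\int v\otimes v\,g\,dv$, we have
\[
\partial_t\rho+\nabla\cdot j=0\,,\quad\partial_tj+\nabla\cdot\Sigma=-\,A\,x\,\rho-b\,j\,.
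\]
Since $g=O(\jz^{-6d})$, we have $\int|v|^l\,g\,dv=O(\jx^{l-d-4})$ for $l=0$, $1$, $2$, and these moments are continuous in time with values in $\LL^1(\R^d)$.

\step{Regularization} Let $\rho_\eps$, $j_\eps$, $\Sigma_\eps$, $(x\rho)_\eps$ be the convolutions in $x$ with the probability density proportional to $\langle x/\eps\rangle^{-d-3}$. Define $\mathsf u_\eps=j_\eps/\rho_\eps$ and $\Theta_\eps=\Sigma_\eps-\rho_\eps\mathsf u_\eps\otimes\mathsf u_\eps\ge0$, and then $\mathsf D_\eps$, $W_\eps$, $\Phi_\eps$, $\mathsf s_\eps$, $\mathcal V_\eps$ accordingly. For fixed $\eps$, $\rho_\eps$ is comparable to $\jx^{-d-3}$. The field $\mathsf u_\eps$ is $\mathcal C^1$, bounded and Lipschitz in $x$, and $|\Theta_\eps|+|\nabla\Theta_\eps|=O(\jx\rho_\eps)$. The acceleration $\mathsf a_\eps=\partial_t\mathsf u_\eps+\mathsf u_\eps\cdot\nabla\mathsf u_\eps$ satisfies
\[
\rho_\eps\,\mathsf a_\eps=-\,\nabla\cdot\Theta_\eps-A\,(x\rho)_\eps-b\,j_\eps\,,\quad\mathsf a_\eps=O(\jx)\,.
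\]

\step{Second variation} If $X_h$ is the flow of $\mathsf u_\eps$ from time $t$ to time $t+h$, then
\[
W_\eps^2(t+h)\le\int|X_h-\Phi_\eps(t)|^2\,\rho_\eps(t)\,dx\,,
\]
with equality at $h=0$. The right-hand side is $\mathcal C^2$ in $h$, with locally uniform bounds. So $W_\eps^2$ is locally semiconcave and, with $\xi=x-\Phi_\eps$,
\[
\tfrac12\,(W_\eps^2)'=\int\xi\cdot j_\eps\,dx\,,\quad\tfrac12\,(W_\eps^2)''\le\int\rho_\eps\big(|\mathsf u_\eps|^2+\xi\cdot\mathsf a_\eps\big)\,dx\,,
\]
almost everywhere and in the sense of distributions. We integrate by parts with a cut-off at radius $\ell$, whose contribution is $O\big(\int_{|x|\ge\ell}\rho_\eps|\xi|\,dx\big)\to0$. The arithmetic-geometric mean inequality gives
\[
-\int\xi\cdot(\nabla\cdot\Theta_\eps)\,dx=\int\mathrm{tr}\,\Theta_\eps\,dx-\int_{\R^d}\Theta_\eps:D\Phi_\eps\le\int\big(\mathrm{tr}\,\Theta_\eps-d\,\mathsf s_\eps\mathsf D_\eps\big)\,dx\,.
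\]
Next, $A\int\rho_\eps\,x\cdot\xi\,dx=\frac A2W_\eps^2+\mathcal V_\eps$. Replacing $(x\rho)_\eps$ by $x\rho_\eps$ costs at most $C\eps\,W_\eps$, by the Cauchy-Schwarz inequality. Altogether,
\[
\tfrac12\,(W_\eps^2)''+\tfrac b2\,(W_\eps^2)'+\tfrac A2\,W_\eps^2\le\int\mathrm{tr}\,\Sigma\,dx-\mathcal V_\eps-d\int\mathsf s_\eps\mathsf D_\eps\,dx+C\eps\,W_\eps\,.
\]

\step{Passage to the limit} As $\eps\to0$, $W_\eps\to W$ and $\mathcal V_\eps\to\mathcal V$ uniformly. For fixed $t$, the moments converge in $\LL^1$ and the optimal plans converge weakly, so $\Phi_\eps\to\Phi$ in $\rho$-measure. Since $\rho_\star$ is continuous, Fatou's lemma gives $\liminf\int\mathsf s_\eps\mathsf D_\eps\,dx\ge\int\mathsf s\,\mathsf D\,dx$. We conclude with Fatou's lemma in $t$ and the identity $\mathrm{tr}\,\Sigma=\rho\,|\mathsf u|^2+d\,\mathsf e$.
\end{proof}

\subsection{A Lyapunov functional with the sharp rate}\label{Sec:Lyapunov}

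\begin{proof}[Proof of~\eqref{Decay} for $m\ge m_\sharp$]
By Lemma~\ref{Lem:EEP} and Fatou's lemma, we may assume that $g_0$ is admissible. Let $F=\E/b$. Since $\int_{\R^d}P(\rho_\star)\,dx=\int P(\rho)\,\mathsf s^{-\kappa}\,dx$, we have
\[
F=\frac{\mathcal K}2+\mathcal V+d\int\Big(\frac{\mathsf e}2+\frac{\mathsf n}\theta-\frac P\kappa\,\mathsf s^{-\kappa}\Big)dx\,,\quad F'=-\,b\,\mathcal K-b\,d\int(\mathsf e-2\,\mathsf n+\mathsf i)\,dx\,.
\]
Lemmas~\ref{Lem:Velocity} and~\ref{Lem:Acceleration} therefore give
\[
F'+2A\,F+A\,(W^2)''+A\,b\,(W^2)'+A^2\,W^2\le-\,(1-2A)\,\mathcal K\,.
\]
In terms of $\mathcal G:=F+A\,(W^2)'+A^2\,W^2$, and using $|W'|^2\le\mathcal K$, this implies
\begin{equation}\label{Lyapunov}
\mathcal G'+2A\,\mathcal G\le-\,(1-2A)\,(W'+A\,W)^2\le0\,.
\end{equation}

It remains to compare $\mathcal G$ and $F$. The exponent $k=1+\kappa/d$ satisfies $k>1-1/d$ and $k>d/(d+2)$. In that range, the transport inequality of~\cite{Otto} states that
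\[
\frac d\kappa\int_{\R^d}\big(P(\rho)-P(\rho_\star)\big)\,dx+\mathcal V\ge\frac A2\,W^2\,.
\]
With the first inequality in~\eqref{GN}, this yields $F\ge\frac12|W'|^2+\frac A2W^2$. Setting $y=W'+2A\,W$, we deduce that
\[
\tfrac12\,y^2+\tfrac A2\,(1-2A)\,W^2\le\mathcal G\le\big(1+2\sqrt A+2A\big)F\le4\,F(0)\,.
\]
By~\eqref{Lyapunov}, $\mathcal G\le4F(0)\,e^{-2At}$ and $|y|\le\sqrt{8F(0)}\,e^{-At}$ for a.e.~$t$. Since $A\,W(0)\le\sqrt{F(0)}$, integrating $W'+2AW=y$ gives $A\,W\le\sqrt{8F(0)}\,e^{-At}$. Finally,
\[
F=\mathcal G-2A\,W\,y+3A^2\,W^2\le(4+16+24)\,F(0)\,e^{-2At}\,.\qedhere
\]
\end{proof}

\section{Linearization, tails and rates for fast diffusion}\label{Sec:Fast}

We assume $m\in(m_1,1)$ in Sections~\ref{Sec:Linear} to~\ref{Sec:Large}.

\subsection{The linearized flow}\label{Sec:Linear}

Let $\sigma:=m\,\gs^{m-1}=(1-m)(\gamma_\star+V)$. The relative error solves
\begin{equation}\label{Eqn:w}
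\gs\,(\partial_t+\T)\,w=\nabla_v\cdot J\,,\quad J=\gs^m\,\nabla_v(1+w)^m+b\,v\,\gs\,\big(1+w-(1+w)^m\big)\,.
\end{equation}
The linearized equation is obtained by replacing $J$ with $J_0[w]:=\gs\nabla_v(\sigma w)$. For $u=\sigma w$, it reads
\[
\partial_tu=\mathsf Lu:=\sigma\,\Delta_vu-b\,v\cdot\nabla_vu-\T u\,.
\]
We observe that $2\sigma=|\zeta|^2$ for the affine map $\zeta(z)=\sqrt{1-m}\,\big(\sqrt{2\gamma_\star},\sqrt{bA}\,x,\sqrt b\,v\big)\in\R^{1+2d}$. Hence $\mathsf L$ is the generator of
\[
dx_t=-\,v_t\,dt\,,\quad dv_t=(A\,x_t-b\,v_t)\,dt+d\mathsf B_t\,\zeta(z_t)\,,
\]
where $\mathsf B$ is a $d\times(1+2d)$ matrix of independent Brownian motions. The coefficients are affine, so the solution starting from $z$ is $\mathsf M_tz+\mathsf N_t$, where the random matrix $\mathsf M_t$ and vector $\mathsf N_t$ have finite moments of all orders. The process $\mathsf M_tz$ has generator $\mathsf L_0=\mathsf L-(1-m)\gamma_\star\Delta_v$. From $d\,(1-m)\,b=3A-1$ we compute $\mathsf L_0\,q=-(1-A)\,q$. Since $q$ is positive definite, we obtain
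\begin{equation}\label{Flow}
u(t,z)=\mathbb E\,u(0,\mathsf M_tz+\mathsf N_t)\,,\quad\mathbb E\,|\mathsf M_t|^2\le C\,e^{-(1-A)t}\,.
\end{equation}

This formula defines the linearized semigroup $U_t:w(0)\mapsto w(t)$ on bounded functions, with $\|U_tw\|_\infty\le e^{Ct}\|w\|_\infty$ because $\mathsf L\sigma\le C\sigma$. It conserves $\int w\,\gs$, and its adjoint in $\mathcal H:=\LL^2(\gs^m\,dz)$ is its conjugate by $v\mapsto-v$. For smooth compactly supported data, $u$ has bounded derivatives by~\eqref{Flow} and both facts follow by integration by parts. They extend by approximation.

Besides $\|\cdot\|_{\mathcal H}$, we use the norm
\[
\|w\|_*^2:=\sup_{\ell\ge1}\int w^2\,\omega_\ell\,,\quad\omega_\ell(z):=\ell^{-2d}\,\langle z/\ell\rangle^{-2d-2}\,.
\]
We have $\|w\|_*\le C\|w\|_\infty$. If $m\le\widetilde m_1$, then $\omega_\ell\le\jz^{-2d}\le C\gs^m$, so $\|w\|_*\le C\|w\|_{\mathcal H}$. Below, $\|\cdot\|_X$ is either of the norms $\|\cdot\|_{\mathcal H}$ and $\|\cdot\|_*$.

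\begin{lemma}\label{Lem:OneStep}
Let $w$ solve~\eqref{Eqn:w} with $|w|\le\delta\le1/2$ for $t\in[0,1]$. Then
\begin{gather}
\|w(1)\|_\infty+\sup_{t\in[0,1]}\|w(t)\|_*\le C\,\|w(0)\|_*\,,\label{Local}\\
\|w(1)-U_1w(0)\|_X\le C\,\delta\,\|w(0)\|_X\,.\label{Perturb}
\end{gather}
For bounded $w_0$,~\eqref{Local} also holds for $U_tw_0$, and $\|\nabla_z^2(\sigma\,U_1w_0)\|_\infty\le C\,\|w_0\|_*$.
\end{lemma}

\begin{proof}
Let $\omega>0$ be an integrable weight with $\jz|\nabla\omega|\le C\omega$. We have $J=m\,(1+w)^{m-1}\gs^m\nabla_vw+O(\jz\,\gs|w|)$. Testing~\eqref{Eqn:w} with $w\,\omega/\gs$, times the square of a cut-off which is then removed, gives
\[
\frac d{dt}\int w^2\omega+c\int\jz^2|\nabla_vw|^2\omega\le C\int w^2\omega\,.
\]
The same holds for the linear flow. Since $|J-J_0[w]|\le C\delta\,\jz\,\gs\,(\jz|\nabla_vw|+|w|)$, the difference $y=w-U_tw(0)$ satisfies
\[
\frac d{dt}\int y^2\omega\le C\int y^2\omega+C\delta^2\int\big(\jz^2|\nabla_vw|^2+w^2\big)\,\omega\,.
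\]
Taking $\omega=\omega_\ell$, or $\omega=\gs^m\langle z/\ell\rangle^{-2}$ with $\ell\to\infty$, proves~\eqref{Perturb} and the bound on $\|w(t)\|_*$.

Both equations have the form $Yw=\nabla_v\cdot(\mathsf a\nabla_vw)+\mathsf b\cdot\nabla_vw+\mathsf c\,w$, with $\mathsf a\approx\jz^2$, $|\mathsf b|\le C\jz$ and $|\mathsf c|\le C$. On $B_4$, and on $B_4\setminus B_{1/4}$ after the dilation $z\mapsto\ell z$, the coefficients are bounded and $\mathsf a$ is bounded below, uniformly in $\ell\ge1$. The functions $e^{-Ct}w_\pm$ are subsolutions of the equation with $\mathsf c=0$. Nonnegative subsolutions of such equations satisfy a local $\LL^2$ to $\LL^\infty$ estimate~\cite{GIMV}, which gives~\eqref{Local}. In the linear case, the rescaled coefficients are also bounded in every $\mathcal C^k$, uniformly in $\ell$. Interior hypoelliptic estimates~\cite{Hor} then give $\jz^l\,|\nabla_z^lU_1w_0|\le C\|w_0\|_*$ for $l\le2$, hence the last claim.
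\end{proof}

\begin{proposition}\label{Prop:Linear}
If $w$ is bounded and $\int w\,\gs=0$, then $\|U_tw\|_X\le C\,e^{-\lambda t}\,\|w\|_X$ for all $t\ge0$. In particular, the nonzero spectrum of the linearized operator on $\mathcal H$ lies in $\{\mathrm{Re}\le-\lambda\}$.
\end{proposition}

\begin{proof}
Let $\|w\|_*=1$ and $u(t)=\sigma\,U_tw$. Starting from time $1$ and differentiating~\eqref{Flow} twice, we get from Lemma~\ref{Lem:OneStep} that $\|\nabla^2u(n)\|_\infty\le C\,e^{-(1-A)n}$ for $n\ge1$. Taylor's formula at $0$ gives $u(n)=c_n+p_n+r_n$, with $c_n$ constant, $p_n$ linear, $r_n(0)=0$ and $|\nabla r_n|\le C\,e^{-(1-A)n}|z|$.

The space of linear functions is spanned by the eigenfunctions $v_i-x_i$ and $v_i-Ax_i$ of $\mathsf L$, with eigenvalues $-A$ and $-1$. Applying~\eqref{Flow} to $r_n$ gives $p_{n+1}=e^{\mathsf L}p_n+O(e^{-(1-A)n})$. So $|p_n|\le C\,e^{-\lambda n}$ if $A\ne1/2$. If $A=1/2$, then $\gs$ has a finite second moment. The equation then gives $\int z\,u(n)\,\gs/\sigma=O(e^{-An})$, and the contribution of $r_n$ to this integral is $O(e^{-(1-A)n})$. Again $|p_n|\le C\,e^{-\lambda n}$. In both cases, $\int u(n)\,\gs/\sigma=0$ gives $|c_n|\le C\,e^{-\lambda n}$. Hence $\|U_tw\|_\infty\le C\,e^{-\lambda t}$ for $t\ge1$, which settles the case of $\|\cdot\|_*$.

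For any bounded $w$, let $\Pi w$ be the multiple of the stationary solution $1/\sigma$ with the same integral against $\gs$. We have shown that $U_t-\Pi$ has norm at most $C\,e^{-\lambda t}$ on $\LL^\infty$. Its adjoint in $\mathcal H$ is its conjugate by $v\mapsto-v$, so the same bound holds on $\LL^1(\gs^m\,dz)$. The Riesz-Thorin theorem gives it on $\mathcal H$.
\end{proof}

On functions with $\int w\,\gs=0$, the norm $N_X(w):=\sup_{t\ge0}e^{\lambda t}\|U_tw\|_X$ is thus equivalent to $\|w\|_X$. In the situation of Lemma~\ref{Lem:OneStep}, we obtain
\begin{equation}\label{Step}
N_X\big(w(1)\big)\le\big(e^{-\lambda}+C\delta\big)\,N_X\big(w(0)\big)\,.
\end{equation}

\subsection{Convergence in relative error}

\begin{proposition}\label{Prop:Relative}
If $g_0\le K\gs$, then $\|g(t)/\gs-1\|_\infty\le C(d,m,K)\,e^{-\lambda t}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
All estimates here are uniform with respect to $g_0\le K\gs$. By Proposition~\ref{Prop:Qualitative} and Lemma~\ref{Lem:Pointwise}, $w(t)\to0$ locally uniformly, and $g\ge c_0\,\gs$ at some fixed time. From then on, $g$ lies between two barriers~\eqref{Barrier}, so $w\to0$ as $\min\{t,|z|\}\to\infty$. Hence $\delta_n:=\sup_{t\in[n,n+1]}\|w(t)\|_\infty$ is bounded and tends to $0$. By~\eqref{Step}, $\|w(n)\|_*$ decays exponentially, and by~\eqref{Local} so does $\delta_n$. The product $\prod_n(1+C\delta_n)$ therefore converges, and~\eqref{Step} now gives $\|w(n)\|_*\le C\,e^{-\lambda n}$. We conclude with~\eqref{Local}.
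\end{proof}

\subsection{Decay of the tails}

In general the relative error is not bounded. We measure the excess by
\[
\M_K[g]:=\int\jz^2\,(g-K\gs)_+\,.
\]
By~\eqref{Equiv}, $\M_K[g]\le C\,\E[g]$ if $K\ge2$, and $\E[g]\le C\,(1+K+\M_K[g])$ if $m>\widetilde m_1$.

\begin{lemma}\label{Lem:Tails}
There are $K_\star=K_\star(d,m)\ge2$ and times $t_K=t_K(d,m)$ such that
\[
\M_{K_\star}[g(t)]\le C\,e^{-2At}\,\M_K[g_0]\quad\forall\,K\ge0\,,\ t\ge t_K\,.
\]
\end{lemma}

\begin{proof}
We use the original variables. For $T\ge1$, let $\omega=1+|v|^2+|x|^2/T^2$ and $\bar f=f_\gamma(T+\cdot)$ with $\gamma=T^{-2a}$. By~\eqref{fgamma}, $\bar f^{m-1}\approx\omega/T$ on $[0,T]$. In particular $\bar f(0,x,v)\ge K\gs(x,v-x)$ if $T$ is large in terms of $K$. We apply~\eqref{Weighted} with $\Lambda=m\bar f^{m-1}$. Since $|v\cdot\nabla_x\omega|+\Lambda\,\Delta_v\omega\le C\,\omega/T$, we get
\[
\int\big(f(T)-\bar f(T)\big)_+\,\omega\le C\,\M_K[g_0]\,.
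\]
In self-similar variables, at time $t=\log R(T)$, the weight $\omega$ is at least $c\,e^{2At}|z|^2$ and the barrier is at most $C\,|z|^{-2/(1-m)}$. Choose $K_\star$ so that $K_\star\gs$ exceeds this bound outside $B_1$, and exceeds in $B_1$ the bound on $g(t)$ given by Proposition~\ref{Prop:Existence}. The result follows.
\end{proof}

If $m<m_\sharp$, then $A>\lambda$. The excess decays faster than the rate we aim at, and can be treated as a source term.

\begin{proposition}\label{Prop:Fast}
Let $m<m_\sharp$ and $\M_K[g_0]\le M$. There are $C$ and $t_1$, depending only on $d$, $m$, $K$, $M$, such that $g(t)\ge c_0\,\gs$ for $t\ge t_1$ and
\[
\|g(t)-\gs\|_1\le C\,e^{-\lambda t}\,,\quad\E(t)\le C\,e^{-2\lambda t}\,\E(0)\quad\forall\,t\ge0\,.
\]
\end{proposition}

\begin{proof}
We may assume $K\ge2$, so that $\mu:=\M_K[g_0]\le\min\{M,C\,\E(0)\}$. We write $[h]:=\int\jz^2|h|$.

\step{Truncation} For $s\ge t_K$, let $\widehat g_s$ be $\min\{g(s),K_\star\gs\}$ plus the multiple of $\mathbf 1_{B_1}$ which restores unit mass. Then $\widehat g_s\le C\gs$, and Lemma~\ref{Lem:Tails} and Proposition~\ref{Prop:Relative} give
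\[
[g(s)-\widehat g_s]\le C\mu\,e^{-2As}\,,\quad\|S_{t-s}\widehat g_s/\gs-1\|_\infty\le C\,e^{-\lambda(t-s)}\quad\forall\,t\ge s\,.
\]
With $s=t/2$, contraction shows that $\|g(t)-\gs\|_1\le C\,e^{-\lambda t/2}$. By Lemma~\ref{Lem:Pointwise}, $g(t)\ge c_0\,\gs$ for $t\ge t_1$, for some $t_1\ge t_K$. Since $|g^m-h^m|\le g^{m-1}|g-h|$ for any $h\ge0$,~\eqref{Weighted} yields
\[
[g(t)-S_{t-s}\widehat g_s]\le C\mu\,e^{-2As+C_1(t-s)}\quad\forall\,t\ge s\ge t_1\,.
\]

\step{Iteration} Fix $\eta\in(0,1)$ so small that $2\lambda':=2A\,(1-\eta)-C_1\eta>2\lambda$. Let $g_n:=S_{\eta n}\,\widehat g_{(1-\eta)n}$ and $w_n:=g_n/\gs-1$. There is $n_1=n_1(d,m,K,M)$ such that, for $n\ge n_1$ and $t\ge0$,
\begin{gather*}
\|S_tg_n/\gs-1\|_\infty\le\delta_n:=C\,e^{-\lambda\eta n}\le1/2\,,\\
[g_n-g(n)]+[g_{n+1}-S_1g_n]\le C\mu\,e^{-2\lambda'n}\,.
\end{gather*}
The function $(g_{n+1}-S_1g_n)/\gs$ is bounded by $1$, so its norm in $\mathcal H$ is at most $C\sqrt\mu\,e^{-\lambda'n}$. By~\eqref{Step},
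\[
N_X(w_{n+1})\le\big(e^{-\lambda}+C\delta_n\big)\,N_X(w_n)+C\sqrt\mu\,e^{-\lambda'n}
\]
for the norm of $\mathcal H$, and also for $\|\cdot\|_*$ if $m\le\widetilde m_1$. Since $\sum_n\delta_n<\infty$ and $\lambda'>\lambda$, we obtain
\begin{equation}\label{Iterated}
\|w_n\|_X\le C\,e^{-\lambda n}\big(\|w_{n_1}\|_X+\sqrt\mu\big)\,.
\end{equation}

\step{Conclusion} By~\eqref{Equiv}, we have $\|w_{n_1}\|_{\mathcal H}^2\le C\,(\E(n_1)+\mu)\le C\,\E(0)$ and $\E(n)\le C\,(\|w_n\|_{\mathcal H}^2+[g_n-g(n)])$. This proves the entropy estimate, because $\E$ is nonincreasing. If $m>\widetilde m_1$, then $\E(0)\le C$ and the $\LL^1$ estimate follows from~\eqref{CK}. If $m\le\widetilde m_1$,~\eqref{Iterated} for $\|\cdot\|_*$ and~\eqref{Local} give $\|S_1g_n/\gs-1\|_\infty\le C\,e^{-\lambda n}$, and we conclude by contraction.
\end{proof}

\subsection{Data with large entropy}\label{Sec:Large}

\begin{proof}[Proof of~\eqref{Decay} for $m<m_\sharp$]
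Let $E=\E(0)<\infty$. If $E\le1$, Proposition~\ref{Prop:Fast} applies with $K=2$ and $M=C$. So let $E>1$. By Lemma~\ref{Lem:Tails} and the monotonicity of $\E$,
\begin{equation}\label{TailE}
\M_{K_\star}[g(t)]\le C\,E\,e^{-2At}\quad\forall\,t\ge0\,.
\end{equation}
From time $T=\log E/(2A)$ on, Proposition~\ref{Prop:Fast} applies with constants depending only on $d$ and $m$. It remains to consider $t\le T$, for which $E\,e^{-2\lambda t}\ge E^{1-\lambda/A}\ge1$. If $m>\widetilde m_1$,~\eqref{TailE} is enough. If $m\le\widetilde m_1$, we estimate separately the contributions of $\{w>0\}$ and $\{w<0\}$ to $\E(t)$.

\step{The positive part} Let $n(t,\delta):=\M_{1+\delta}[g(t)]$. By~\eqref{Equiv}, this contribution is comparable to the integral of $n(t,\cdot)$ on any fixed interval $(0,\delta_0)$. For $0<\delta\le K_\star$, let $G\ge\gs$ be the solution equal to $(1+\delta)\,\gs$ at time $s$. We compare it with~\eqref{Barrier}, taking $r_0=1+C\delta$ and a small $\gamma=\gamma(d,m)$. This gives $G(t)\le(1+C_2\,\delta\,e^{-\lambda(t-s)})\,g_\gamma$ for $t\ge s$.

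Let $h=(g-G)_+$ and $\check q(x,v)=q(x,-v)$. By~\eqref{Weighted} with $\Lambda=\sigma$ and the identity $\mathsf L_0\,q=-\lambda\,q$, we have $\frac d{dt}\int h\,\check q\le-\lambda\int h\,\check q+C$. As $g_\gamma-\gs$ has a finite second moment,
\[
n\big(t,C_2\,\delta\,e^{-\lambda(t-s)}\big)\le C+C\,e^{-\lambda(t-s)}\,n(s,\delta)\,.
\]
We use this first with $s=0$ and $\delta\in(0,K_\star)$, then with $\delta=K_\star$ and $s\in(0,t)$:
\[
\int_0^{C_2K_\star}n(t,\delta)\,d\delta\le C+C\,e^{-2\lambda t}\int_0^{K_\star}n(0,\delta)\,d\delta+C\int_0^te^{-2\lambda(t-s)}\,n(s,K_\star)\,ds\,.
\]
By~\eqref{TailE} and $A>\lambda$, the right-hand side is at most $C\,E\,e^{-2\lambda t}$.

\step{The negative part} The scaling $g\mapsto g^\ell:=\ell^{2/(1-m)}g(t,\ell z)$ preserves~\eqref{Eqn:g} and maps $g_\gamma$ to $g_{\gamma/\ell^2}$. It multiplies the mass by a positive power of $\ell$, and relative entropies by $\ell^{-\nu}$, where $\nu:=2d-\frac{2m}{1-m}\ge0$.

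Since $\M_2[g_0]\le CE$, half of the mass of $g_0$ lies in $B_\ell$ with $\ell=C\sqrt E$. Increasing $C$, we may assume that $\ell\ge2$ and that $g_0^\ell$ has mass at least $1$ in $B_1$. By comparison and Proposition~\ref{Prop:Fast}, $g^\ell(t_1)\ge c_0\,\gs$ at some time $t_1=t_1(d,m)$. We may assume $t\ge t_1$, since $\E$ is nonincreasing.

Let $g_\gamma$ be the profile with the same mass as $\min\{g^\ell(t_1),\gs\}$, so that $\gamma\approx1$. Since $(\gs)^\ell\ge\gs$, the entropy of this minimum relative to $g_\gamma$ is at most $C\,(1+\ell^{-\nu}E)$. We apply Proposition~\ref{Prop:Fast} to this datum, rescaled to unit mass. By comparison,
\[
\int\big(1-g^\ell(t)/g_\gamma\big)_+^2\,g_\gamma^m\le C+C\,\ell^{-\nu}E\,e^{-2\lambda t}\,.
\]
Outside $B_1$, the ratio $g_{\gamma_\star/\ell^2}/g_\gamma$ is comparable to $1$ and equals $1+O(|z|^{-2})$. Undoing the scaling and using $\int_{B_\ell}\gs^m\le C\,\ell^\nu\log\ell$, we find
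\[
\int w_-^2(t)\,\gs^m\le C\,\ell^\nu\log\ell+C\,E\,e^{-2\lambda t}\,.
\]
Finally, $1-\frac\nu2=\frac{d\,(1+\theta)}{|\theta|}>\frac{2\,(1+\theta)}{1+|\theta|}=\frac\lambda A$. Hence $\ell^\nu\log\ell\le C\,E^{1-\lambda/A}\le C\,E\,e^{-2\lambda t}$.
\end{proof}

\subsection{Intermediate asymptotics}

We return to the whole range~\eqref{Range}.

\begin{proof}[Proof of Theorem~\ref{Thm:Main} {\rm(i)--(iii)}]
Under~\eqref{SSCoV}, $\gs$ corresponds to $\fs(t+\frac1{1-A})$, and the exponential rate becomes $R(t)^{-\lambda}\approx t^{-\min\{1,a\}}$ for $t\ge1$. By~\eqref{fgamma}, replacing $\fs(t+\frac1{1-A})$ by $\fs(t)$ costs $O(t^{-1})$ in $\LL^1$ and $O(t^{-1-\alpha})$ in $\LL^\infty$. If $m<1$, it costs $O(t^{-1})$ in relative error. So it suffices to estimate $g-\gs$.

Convergence in $\LL^1$ is Proposition~\ref{Prop:Qualitative} if $m<1$. If $m>1$, it follows from~\eqref{Decay} and~\eqref{CK}, by density and contraction. Lemma~\ref{Lem:Pointwise} and interpolation give (i). Statement (iii) is Proposition~\ref{Prop:Relative}.

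If $m<m_\sharp$, (ii) is Proposition~\ref{Prop:Fast}. If $m\ge m_\sharp$, the assumption bounds the second moment of $f_0$, and by~\eqref{Decay} and~\eqref{CK} we only need to bound $\E(1)$. For $m<1$ this follows from~\eqref{Equiv}. For $m>1$, Proposition~\ref{Prop:Existence} gives $\int f^m\le C\,t^{2a-1}$, which is integrable at $t=0$. We conclude using $\frac d{dt}\int\jz^2f\le\int\jz^2f+2d\int f^m$.
\end{proof}

\section{Further results}\label{Sec:Further}

\subsection{Optimality}

The following observations complete the proofs of Theorems~\ref{Thm:Main} and~\ref{Thm:Entropy}.

\step{The rate in Theorem~\ref{Thm:Main}} For $f(t)=\fs(t+1)$, self-similarity gives
\[
\|f(t)-\fs(t)\|_1=\|\fs(1+1/t)-\fs(1)\|_1\sim\|\partial_t\fs(1)\|_1\,t^{-1}\,.
\]
For $f=\fs(t+1,x-t\,v_0,v-v_0)$ with $v_0\ne0$, the function $\fs(1+1/t)$ is in addition translated by $t^{-a}(v_0,v_0)$. If $a<1$, the distance is then of exact order $t^{-a}$. Both solutions satisfy the assumption of (ii), and that of (iii) if $m<1$. The relative error is at least the $\LL^1$ distance, so both rates are optimal.

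\step{No rate for integrable data} We adapt the classical argument of~\cite{Vaz}. Given a positive function $\eps(t)\to0$, choose $t_j\to\infty$ with $\eps(t_j)\le4^{-j}$. Let $f_0=\sum_{j\ge1}2^{-j}\fs(1,x-x_j,v)$. The solution $f$ lies above the solution issued from the $j$-th term, which has mass $2^{-j}$. If $|x_j|$ is large enough, translation invariance gives $\|f(t_j)-\fs(t_j)\|_1\ge2^{-j-1}\ge2^{j-1}\eps(t_j)$.

\step{The exponent in Theorem~\ref{Thm:Entropy}} Let $m>\widetilde m_1$, let $g_0$ be admissible and $h=g-\gs$. By~\eqref{CK} or~\eqref{Equiv}, $\int\jz^2|h|\le C\sqrt{\E}$ with $C$ depending on $g_0$. Equation~\eqref{Eqn:g} gives
\[
\frac d{dt}\int(x+v)\,h=-A\int(x+v)\,h\,,
\]
and, if $m<1$,
\[
\frac d{dt}\int\check q\,h=-\,(1-A)\int\check q\,h-2\,d\,(1-m)\,\E\,.
\]
Hence $\inf_{t\ge0}e^{2\lambda t}\E(t)>0$ as soon as $\int(x+v)\,h(0)\ne0$ and, if $m<1$, $\int\check q\,h(0)<0$. These conditions are met by suitable small, compactly supported perturbations of $\gs$. So $2\lambda$ is optimal even among the data considered in~\cite{BCD}.

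\subsection{Uniqueness of the fundamental solution}

\begin{corollary}
Assume~\eqref{Range}. Let $f$ be such that $f(s+\cdot)$ is a solution of~\eqref{Eqn:f} with unit mass for every $s>0$. If $f(s)$ converges narrowly to the Dirac mass at the origin as $s\to0$, then $f=\fs$.
\end{corollary}

\begin{proof}
As $s\to0$, $f(s)$ is at distance $o(1)$ in $\LL^1$ from a probability density supported in $B_1$. By contraction and Theorem~\ref{Thm:Main}~(ii), $\|f(t)-\fs(t)\|_1\le C\,t^{-\min\{1,a\}}$ for $t\ge1$, with $C=C(d,m)$. For any $\tau>0$, the function $\tau^\alpha f(\tau t,\tau^{1+a}x,\tau^av)$ satisfies the same assumptions as $f$. Applying the estimate to it at time $t/\tau$ gives $\|f(t)-\fs(t)\|_1\le C\,(\tau/t)^{\min\{1,a\}}$ for $\tau\le t$. We let $\tau\to0$.
\end{proof}

\end{document}
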